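\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\proof}{\noindent{\bf Proof. }}
\newcommand{\E}{{\mathcal E}}
\newcommand{\R}{\mathbb R}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Biquadratic equilibria of 5 particles on 2-sphere:\\
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Abstract.
Five particles on the unit sphere repel each other through the
potential $f(r)=ar^4-br^2+c$, where $r$ is their distance, $a>0$,
and $b>8a$. A theorem of Tumanov says that the only nontrivial
equilibria are the triangular bipyramid and a square pyramid,
and that the bipyramid alone has least energy.
The original proof ends with a computer elimination of variables.
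We give a short proof, done entirely by hand, for all $b\ge 8a$.
Five roots of a certain polynomial of degree six are the
Lagrange multipliers of the particles. An estimate of the
sixth root puts the center of mass on a principal axis of inertia,
and the classification quickly follows.
\bigskip

\section{Introduction}

To points $p_1,\dots,p_5$ of the unit sphere $S^2\subset\R^3$
and a potential $f$ one assigns the energy
\[
\E_f(P)=\sum_{i<j}f(|p_i-p_j|),\qquad P=(p_1,\dots,p_5).
\]
We call $P$ {\it critical} if it is a critical point of $\E_f$
on $(S^2)^5$. We call it {\it trivial} if two of its points coincide
or all five lie on a great circle. Configurations that differ by an
isometry or a relabeling are identified.
Two shapes play the leading role.
The triangular bipyramid (TBP) is formed by the poles and an
equilateral triangle inscribed in the equator.
A four-pyramid (FP) is formed by one pole and a square inscribed
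in a parallel.

For the logarithmic potential, Dragnev, Legg, and Townsend \cite{DLT}
proved that TBP is the minimizer, and Dragnev and Musin \cite{DM}
classified the critical configurations.
For power potentials, Schwartz \cite{Sch} determined with computer
assistance the range of exponents in which TBP is the minimizer.
One ingredient of his work is the following theorem
of Tumanov \cite{T}, stated there for $b>8a$.

\begin{thm}
\label{Main}
Let $f(r)=ar^4-br^2+c$ with $a>0$ and $b\ge 8a$.
Then $\E_f$ has exactly two nontrivial critical configurations
of five points, namely {\rm TBP} and one {\rm FP}.
Moreover, {\rm TBP} is the only global minimizer of $\E_f$.
\end{thm}

The proof in \cite{T} excludes generic configurations by a theorem
on Cauchy type determinants and reduces the rest to a family with
a mirror symmetry. That family is treated by elimination in
Macaulay2, which produces a polynomial of degree 26.
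These steps are carried out for $b=8a$; the passage to larger $b$
in \cite[Corollary 2.2]{T} concerns the minimizer only.

Our purpose is to give a simpler proof, which yields both assertions
for all $b\ge8a$ at once. Its main step, Proposition \ref{Axis},
uses one identity and a few inequalities in place of both the
determinant theorem and the elimination.

We keep the framework of \cite{T}. The principal axis coordinates,
the equations \eqref{crit}, the division into cases, and the arguments
for Lemma \ref{Mirror} and for the end of Case 3 come from that paper.
Everything we need is proved again here.
The polynomial in Section 4 is that of the classical secular equation
for a quadratic function on a sphere \cite{FG}.
Evaluating its logarithmic derivative is in the spirit of
Stieltjes' treatment of zeros of orthogonal polynomials
\cite[\S6.7]{Sz}. The contribution of this note is the use of the
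sixth root, together with the direct estimate in Lemma \ref{Plane}.

In Section 2 we express the energy through the first two moments
of $P$ and show that trivial configurations and four-pyramids
are not minimizers. In Section 3 we write down the equilibrium equations.
In Section 4 we prove that the center of mass lies on a principal axis.
In Section 5 we solve the equations under this condition and
finish the proof.

\section{Preliminaries}

Regarding the points as column vectors, put
\[
\bar x=\sum_{i=1}^5 p_i,\qquad
M=\sum_{i=1}^5 p_ip_i^{T},\qquad
s=\frac{b}{4a}-1\ge1.
\]
The matrix $M$ is positive semidefinite and has trace 5.
For unit vectors $p,q$ we have
$f(|p-q|)=4a(p\cdot q+s)^2+{\rm const}$.
Summing over all ordered pairs shows that $\E_f=2aE+{\rm const}$, where
\[
E(P)=\tr M^2+2s|\bar x|^2.
\]
We work with $E$ from now on. For TBP we have $\bar x=0$,
and the eigenvalues of $M$ are $2,\frac32,\frac32$.
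Thus $E({\rm TBP})=\frac{17}{2}=\frac{25}{3}+\frac16$.

\begin{lemma}
\label{Plane}
If four of the five points, not necessarily distinct, lie in an
affine plane, then $E(P)>E({\rm TBP})$.
In particular, this holds for every trivial configuration and
every {\rm FP}.
\end{lemma}

\proof
Choose a unit vector $\nu$ with $p_i\cdot\nu=u$ for $i\le4$,
and put $w=p_5\cdot\nu$. Let $\xi=\bar x\cdot\nu=4u+w$ and
$\mu=\nu\cdot M\nu=4u^2+w^2$. Since $|w|\le1$,
\[
\mu=\tfrac14(\xi-w)^2+w^2\le\tfrac54+\tfrac12|\xi|+\tfrac14\xi^2.
\]
In an orthonormal basis containing $\nu$, one diagonal entry of $M$
is $\mu$ and the other two add up to $5-\mu$. Hence,
with $\delta=\frac53-\mu$,
\[
E(P)\ge\mu^2+\tfrac12(5-\mu)^2+2\xi^2
=\tfrac{25}{3}+\tfrac32\delta^2+2\xi^2.
\]
Suppose $\frac32\delta^2+2\xi^2\le\frac16$.
Then $\xi^2\le\frac1{12}$, and the bound on $\mu$ gives
$\delta+\frac12|\xi|\ge\frac5{12}-\frac1{48}=\frac{19}{48}$.
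But by the Cauchy--Schwarz inequality,
\[
\left(\delta+\tfrac12|\xi|\right)^2
\le\left(\tfrac23+\tfrac18\right)
\left(\tfrac32\delta^2+2\xi^2\right)
\le\tfrac{19}{144}<\left(\tfrac{19}{48}\right)^2,
\]
a contradiction.
$\square$

\section{Equilibrium equations}

The gradient of $E$ in the variable $p_i$ is $4(Mp_i+s\bar x)$.
So $P$ is critical if and only if there are real multipliers
$\alpha_i$ with
\begin{equation}
\label{vec}
Mp_i+s\bar x=\alpha_ip_i,\qquad 1\le i\le5.
\end{equation}
Choose orthonormal coordinates in which
$M={\rm diag}(\lambda_1,\lambda_2,\lambda_3)$.
In each eigenspace on which $\bar x$ has a nonzero projection,
we direct one axis along that projection. This ensures that
\begin{equation}
\label{norm}
\lambda_k\ne\lambda_l\quad\text{whenever $k\ne l$ and
$\bar x_k\bar x_l\ne0$}.
\end{equation}
We remain free to permute and reverse the axes.
With $p_i=(x_{i1},x_{i2},x_{i3})$, the equations \eqref{vec} read
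\begin{equation}
\label{crit}
(\alpha_i-\lambda_k)x_{ik}=s\bar x_k,\qquad
1\le i\le5,\quad 1\le k\le3.
\end{equation}
As in \cite{T}, we say that $P$ is in {\it Case $N$} if exactly $N$ of
the three coordinates of $\bar x$ vanish.
A vanishing coordinate usually forces a mirror symmetry.

\begin{lemma}
\label{Mirror}
Let $P$ be a nontrivial critical configuration with $\bar x_k=0$.
Suppose that for each $l\ne k$, either $\bar x_l\ne0$ or
$\lambda_l\ne\lambda_k$. Then $\lambda_k$ is a simple eigenvalue,
and exactly two points have $\alpha_i=\lambda_k$.
These two are mirror images in the plane $x_k=0$,
and the other three lie in that plane.
\end{lemma}

\proof
By \eqref{crit}, a point off the plane $x_k=0$ has $\alpha_i=\lambda_k$.
Since $P$ is nontrivial and $\bar x_k=0$, there are at least two
such points. Any point with $\alpha_i=\lambda_k$ satisfies
$(\lambda_k-\lambda_l)x_{il}=s\bar x_l$ for $l\ne k$.
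Under either alternative of the hypothesis, this shows that
$\lambda_l\ne\lambda_k$ and determines $x_{il}$.
Then $|p_i|=1$ determines $x_{ik}$ up to sign,
so there are at most two such points.
$\square$

\section{Cases 0 and 1 and the secular polynomial}

\begin{prop}
\label{Axis}
A nontrivial critical configuration has at most one nonzero
coordinate $\bar x_k$. That is, Cases 0 and 1 do not occur.
\end{prop}

\proof
Suppose at least two of the $\bar x_k$ are nonzero.
The eigenvalues are distinct by \eqref{norm} and, in Case 1,
by Lemma \ref{Mirror}. Order them so that
$0\le\lambda_1<\lambda_2<\lambda_3$.
If $\bar x_k\ne0$, then \eqref{crit} gives $\alpha_i\ne\lambda_k$
for all $i$, and
\begin{equation}
\label{coord}
x_{ik}=\frac{s\bar x_k}{\alpha_i-\lambda_k},\qquad
\sum_{i=1}^5\frac1{\alpha_i-\lambda_k}=\frac1s,
\end{equation}
where the second formula comes from summing the first over $i$.
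Consider the polynomial
\[
S(z)=\Bigl(1-\sum_{k:\,\bar x_k\ne0}
\frac{s^2\bar x_k^2}{(z-\lambda_k)^2}\Bigr)
\prod_{l=1}^3(z-\lambda_l)^2=z^6-10z^5+\cdots.
\]

We claim that $\prod_i(z-\alpha_i)$ divides $S$.
In Case 0, each $p_i$ is determined by $\alpha_i$ through \eqref{coord}.
So the $\alpha_i$ are distinct, and they are roots of $S$
because $|p_i|=1$. In Case 1, let $\bar x_m=0$.
By Lemma \ref{Mirror}, two multipliers equal $\lambda_m$,
and $(z-\lambda_m)^2$ divides $S$. The other three points have
$x_{im}=0$ and $\alpha_i\ne\lambda_m$, and they give three
distinct roots as in Case 0. This proves the claim, so
\[
S(z)=(z-\beta)\prod_{i=1}^5(z-\alpha_i),\qquad
\beta=10-\sum_{i=1}^5\alpha_i.
\]
Taking the inner product of \eqref{vec} with $p_i$ and summing, we find
$\sum\alpha_i=\tr M^2+s|\bar x|^2\ge\frac13(\tr M)^2=\frac{25}{3}$.
Hence the sixth root does not exceed the mean eigenvalue:
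\begin{equation}
\label{beta}
\beta\le\tfrac53=\tfrac13(\lambda_1+\lambda_2+\lambda_3).
\end{equation}

Let $\bar x_k\ne0$. By the definition of $S$, near $z=\lambda_k$ we have
\[
S(z)=-s^2\bar x_k^2\prod_{l\ne k}(z-\lambda_l)^2
+O\bigl((z-\lambda_k)^2\bigr).
\]
In particular $S(\lambda_k)\ne0$, so $\beta\ne\lambda_k$.
Computing $S'(\lambda_k)/S(\lambda_k)$ from this expansion and
from the factorization, and using \eqref{coord}, we obtain
\begin{equation}
\label{key}
\frac1{\lambda_k-\beta}
=\frac1s+\sum_{l\ne k}\frac2{\lambda_k-\lambda_l}.
\end{equation}
By assumption, this identity holds for at least two values of $k$.

Put $g=\lambda_2-\lambda_1$ and $h=\lambda_3-\lambda_2$.
For $k=3$, the identity would give $1/(\lambda_3-\beta)>2/h$,
hence $\beta>\frac12(\lambda_2+\lambda_3)>\frac53$,
contrary to \eqref{beta}. So it holds for $k=1$ and $k=2$:
\begin{equation}
\label{two}
\frac1{\beta-\lambda_1}=\frac2g+\frac2{g+h}-\frac1s,
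\qquad
\frac1{\lambda_2-\beta}=\frac2g-\frac2h+\frac1s.
\end{equation}
Since $g<\frac52$, $g+h\le5$, and $s\ge1$, the first equation shows
that $\beta>\lambda_1$.
If $\beta>\lambda_2$, then by \eqref{beta} the eigenvalue $\lambda_2$
is below the mean, which says that $h>g$. The two sides of the second
equation would then have opposite signs.
Therefore $\lambda_1<\beta<\lambda_2$.
Now $\beta-\lambda_1$ and $\lambda_2-\beta$ are positive numbers with
sum $g$, and adding the equations \eqref{two} yields
\[
\frac4g\le\frac1{\beta-\lambda_1}+\frac1{\lambda_2-\beta}
=\frac4g+\frac2{g+h}-\frac2h<\frac4g.
\]
This contradiction proves the proposition.
$\square$

\section{Cases 2 and 3}

\begin{prop}
\label{Rest}
The only nontrivial critical configuration in Case 3 is {\rm TBP}.
The only one in Case 2 is the {\rm FP} with apex $(1,0,0)$ and base
in the plane $x_1=u$, where $u$ is the unique real root of
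\begin{equation}
\label{cubic}
6u^3+(4s-1)u+s=0.
\end{equation}
\end{prop}

\proof
Let $P$ be nontrivial and critical. By the poles we mean the points
$(\pm1,0,0)$.
\medskip

{\bf Case 2.} We may assume $\bar x_1\ne0$ and $\bar x_2=\bar x_3=0$.

Subcase $\lambda_2\ne\lambda_3$.
Lemma \ref{Mirror} applies with $k=2$ and with $k=3$.
It gives two disjoint mirror pairs, each lying in the mirror plane
of the other, and a fifth point lying in both planes.
After reversing the first axis if necessary, $P$ consists of
\begin{equation}
\label{form}
(1,0,0),\qquad (u,\pm\sqrt{1-u^2},0),\qquad (w,0,\pm\sqrt{1-w^2}),
\end{equation}
where the pairs have multipliers $\lambda_2=2-2u^2$ and
$\lambda_3=2-2w^2$. In particular $u\ne w$.
Put $\sigma=u+w$. Then $\bar x_1=1+2\sigma$ and
$\lambda_1=1+2u^2+2w^2$, so \eqref{crit} with $k=1$ gives
\begin{equation}
\label{uw}
(1-4u^2-2w^2)u=s(1+2\sigma)=(1-2u^2-4w^2)w.
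\end{equation}
The difference of the outer expressions is
$(u-w)(1-4u^2-2uw-4w^2)$. Hence
\[
1=4u^2+2uw+4w^2=\sigma^2+3(u^2+w^2)=4\sigma^2-6uw.
\]
It follows that $|\sigma|<1$ and that the left side of \eqref{uw}
equals $2uw\sigma=\frac13\sigma(4\sigma^2-1)$.
Dividing by $1+2\sigma\ne0$, we get $3s=\sigma(2\sigma-1)<3$,
contrary to $s\ge1$.

Subcase $\lambda_2=\lambda_3=\lambda$. Note that $\lambda\le\frac52$.
By \eqref{crit}, every point of $P$ other than a pole has
$\alpha_i=\lambda$. All these points therefore have the same
first coordinate $u$, determined by
\begin{equation}
\label{height}
(\lambda-\lambda_1)u=s\bar x_1\ne0.
\end{equation}
If $P$ contained neither pole or both, then $\bar x_1$ would be
$5u$ or $3u$, and \eqref{height} would give
$\lambda-\lambda_1\ge3$, which is impossible.
So $P$ contains exactly one pole, say $(1,0,0)$.
The projections of the other four points to the plane $x_1=0$
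are distinct vectors of equal length with zero sum.
Hence they form two opposite pairs, that is, a rectangle.
The equality $\lambda_2=\lambda_3$ makes this rectangle a square.
Now $\lambda=2-2u^2$, $\lambda_1=1+4u^2$, and $\bar x_1=1+4u$,
so \eqref{height} becomes \eqref{cubic}.

The cubic is increasing in $u$, negative at $-1$, and positive at $0$.
Thus it has a unique real root, which lies in $(-1,0)$.
Conversely, the corresponding FP satisfies \eqref{crit}, with
multiplier $\lambda$ at the base and $\lambda_1+s\bar x_1$ at the apex.
\medskip

{\bf Case 3.} Here $\bar x=0$, so \eqref{vec} says precisely that every
$p_i$ is an eigenvector of $M$. In particular, TBP is critical.

Suppose $M$ has a simple eigenvalue, say $\lambda_1$.
By Lemma \ref{Mirror}, two points of $P$ are eigenvectors for
$\lambda_1$, hence they are the poles, and the other three lie in
the plane $x_1=0$. Three unit vectors with zero sum form an equilateral
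triangle, so $P$ is TBP.

Otherwise $M=\frac53I$, and $P$ is a spherical 2-design of five points.
It is known that there is none \cite{Mi}; we recall the
argument of \cite{T}. The three vectors $\sqrt{3/5}\,(x_{ik})_{i=1}^5$
and the vector $(1,\dots,1)/\sqrt5$ are orthonormal in $\R^5$.
Complete them by a vector $y$ to the columns of an orthogonal matrix.
Its rows have length one, so $\frac35+\frac15+y_i^2=1$
and $y_i=\pm1/\sqrt5$ for every $i$.
As 5 is odd, $y$ is not orthogonal to $(1,\dots,1)$, a contradiction.
$\square$
\medskip

\noindent{\bf Proof of Theorem \ref{Main}.}
Propositions \ref{Axis} and \ref{Rest} show that the nontrivial critical
configurations are exactly TBP and one FP.
A global minimizer exists by compactness, and it is critical.
By Lemma \ref{Plane} it is neither trivial nor an FP.
Hence it is TBP.
$\square$

\begin{remark}{\rm
Some lower bound on $s$ is needed for the classification.
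For $s=\frac{11}{25}$, the numbers $u,w=-\frac3{10}\pm\frac1{\sqrt{60}}$
solve \eqref{uw}. Then \eqref{form} is a nontrivial critical
configuration whose matrix $M$ has three distinct eigenvalues,
so it is neither TBP nor an FP.
}\end{remark}

\end{document}
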